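\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbf{C}}

\title{Non-rigid representations of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to Marion's conjecture on finite quotients of triangle groups, valid in every characteristic under a sharp numerical hypothesis. The proof compares character varieties in characteristic $p$ with spaces of holomorphic differentials.
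\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a simple algebraic group $G$ of adjoint type over an algebraically closed field $k$ of characteristic $p$. Write $G(p^r)$ for the untwisted finite simple groups of this type, and $j_d$ for the maximal dimension of a class of elements of $G$ of order dividing $d$. Marion \cite{Marion} conjectured that the triangle group $T(a,b,c)=\langle x,y,z\mid x^a=y^b=z^c=xyz=1\rangle$ has only finitely many quotients $G(p^r)$ when $j_a+j_b+j_c=2\dim G$. This was proved by Jambor, Litterick and Marion \cite{JLM}. Litterick and Martin \cite{LM} then proved it for all isogeny types and any number of generators.

Here we ask when the finiteness fails. Adapting a term from \cite{LLM1}, we call a group \emph{$G$-saturated} if there is an $e\geq 1$ such that $G(p^{er})$ is a quotient of it for every $r\geq 1$. The prime $p$ is part of the data, and it is arbitrary throughout.

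\begin{thm}\label{thm:triangle}
Let $a\leq b\leq c$ with $1/a+1/b+1/c<1$. Assume that $G$ has type $E_7$ or $E_8$, or that $G$ has rank at least $44$, or that $a\geq 4$ and $c\geq 6$. Then $T(a,b,c)$ has only finitely many quotients $G(p^r)$ if and only if $G$ has type $A_1$, or $G$ has type $A_2$, $p=3$ and $a,b,c$ are powers of $3$. In every other case $T(a,b,c)$ is $G$-saturated.
\end{thm}

For example, in each characteristic infinitely many of the groups $E_8(p^r)$ are Hurwitz groups. Our main result allows any number of generators. For integers $2\leq a_1\leq\dots\leq a_n$ put
\[ \Gamma=T(a_1,\dots,a_n)=\langle x_1,\dots,x_n\mid x_1^{a_1}=\dots=x_n^{a_n}=x_1\cdots x_n=1\rangle, \]
\[ \mu=n-2-\sum_i\frac1{a_i},\qquad \delta=\sum_i j_{a_i}-2\dim G. \]
We always assume that $\mu>0$. Let $h$ be the Coxeter number of $G$.

\begin{thm}\label{thm:main}
If $(h-1)\mu>2$ then $\Gamma$ is $G$-saturated. This bound is sharp: if $\Gamma=T(5,5,5)$, $p=5$ and $G$ has type $B_3$ or $G_2$, then $(h-1)\mu=2$ and $\delta>0$, but no $G(p^r)$ is a quotient of $\Gamma$.
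\end{thm}

We can also treat many cases below this bound. For $d\geq 2$ set
\[ m(d)=1+(n-2)d-\sum_i\lceil d/a_i\rceil,\qquad \nu_i(d)=a_i\lceil d/a_i\rceil-d. \]
Call $d$ \emph{primitive} if $m(d)\geq 2$, or if $m(d)=1$ and $\gcd(d,\nu_1(d),\dots,\nu_n(d))=1$.

\begin{thm}\label{thm:refined}
{\rm (a)} If $h$ is primitive then $\Gamma$ is $G$-saturated, except possibly when
\begin{enumerate}
\item[(i)] $G$ has type $A_{h-1}$ with $h\geq 4$ even, and $m(3)=m(5)=\dots=m(h-1)=0$;
\item[(ii)] $G$ has type $D_\ell$ and $m(\ell)=0$;
\item[(iii)] $G$ has type $B_3$, or type $C_3$ with $p=2$, and $m(4)=0$;
\item[(iv)] $G$ has type $E_6$ and $m(5)=m(9)=0$.
\end{enumerate}
{\rm (b)} Whether or not $h$ is primitive, $\Gamma$ is $G$-saturated if $G$ has type $E_7$ or $E_8$. The same holds in type $F_4$ unless $\Gamma$ is $T(2,4,5)$ or $T(2,5,5)$, and in type $E_6$ unless $\Gamma$ is $T(2,3,7)$, $T(2,3,8)$ or $T(2,4,c)$ with $5\leq c\leq 8$.
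\end{thm}

Along the way we show that the character variety of $\Gamma$ in $G$ has dimension exactly $\delta$ (Theorem~\ref{thm:general}). The case $\delta=0$ recovers Marion's conjecture for adjoint groups.

\begin{rem}
The closest earlier work is that of Larsen, Lubotzky and Marion \cite{LLM1,LLM2}. They prove that triangle groups are $G$-saturated, outside an explicit list of cases of rank at most $19$, provided that $p$ exceeds an unspecified bound depending on the triple and the type. Liebeck, Shalev and Tiep \cite{LST} prove random generation in good characteristic not dividing $a_1\cdots a_n$. They assume that the $a_i$ are prime to $30$ for exceptional $G$, and (among other things) that $\mu>2$ for classical $G$. There are also explicit results for special triples, such as \cite{LTW,Malle} for $(2,3,7)$.

We take from \cite{LL2,LLM1} the idea of deforming the principal homomorphism, and from \cite{LM} the tangent space calculation in Lemma~\ref{lem:upper}. The space $\B(G)$ below is the orbifold Hitchin base of Alessandrini, Lee and Schaffhauser \cite{ALS}, who use it to determine the real Hitchin components that contain no Zariski dense representation. The new step is to use such spaces to control all reductive subgroups in characteristic $p$ at once, including those which do not lift to characteristic $0$.
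\end{rem}

\begin{rem}
We do not obtain a complete classification when $(h-1)\mu\leq 2$, and for large $p$ some cases left open here are settled in \cite{LLM2}. We do not claim that $44$ is the best rank bound in Theorem~\ref{thm:triangle}, although it cannot be lowered below $12$ (Remark~\ref{rem:D11}). The integer $e$ is not made explicit, and we do not treat non-adjoint groups.
\end{rem}

\section{Character varieties}

The theorems do not depend on $k$, so we take $k$ to be uncountable. Let $X=\Hom(\Gamma,G)/\!\!/G$ be the character variety. Its points correspond to the closed orbits in $\Hom(\Gamma,G)\subseteq G^n$. The orbit of $\rho$ is closed exactly when $\overline{\rho(\Gamma)}$ is $G$-completely reducible ($G$-cr) \cite[Corollary~3.7]{BMR}, and such a subgroup is reductive, possibly disconnected. The class of the semisimple part of $\rho(x_i)$ is constant on each irreducible component of $X$, because it is determined by invariant functions and has finitely many possible values.

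For classes $C_1,\dots,C_n$, let $\C_0$ be the variety of tuples in $C_1\times\dots\times C_n$ with product $1$. Its components have dimension at least $\sum\dim C_i-\dim G$. If the image of $\rho\in\C_0$ lies in no proper parabolic subgroup, then $\rho$ is a stable point, and so
\begin{equation}\label{eq:lower}
\dim_{[\rho]}X\geq\sum_i\dim C_i-2\dim G.
\end{equation}
This also holds in characteristic $0$.

By the \emph{degrees} of a connected reductive group we mean the degrees of the basic invariants of its Weyl group. Let $d_1,\dots,d_\ell$ be those of $G$. The largest is $h$, and $\dim G=\sum(2d_j-1)$. Lawther \cite[Theorem~1]{Lawther} showed that $j_a$ does not depend on the characteristic. By \cite[\S2]{LLM2} it is attained over $\CC$ by an element of order $a$ in the principal $\PGL_2$, and
\begin{equation}\label{eq:lawther}
\dim G-j_a=\sum_j\bigl(2\lceil d_j/a\rceil-1\bigr).
\end{equation}
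It follows that $\delta=2\sum_j m(d_j)$.

Realise $\Gamma$ as a cocompact Fuchsian group acting on the upper half-plane $\HH$. For a finite-dimensional $\CC\Gamma$-module $V$ on which $\Gamma$ has finite image, let $M_d(V)$ be the space of holomorphic maps $f\colon\HH\to V$ satisfying $\gamma'(z)^df(\gamma z)=\gamma\cdot f(z)$ for all $\gamma\in\Gamma$. Put $M_d=M_d(\CC)$. Since $\Gamma\backslash\HH=\mathbb{P}^1$, we have $M_1=0$. For $d\geq 2$, the space $M_d$ consists of the sections of a line bundle of degree $m(d)-1$ on $\mathbb{P}^1$, and $\dim M_d=m(d)$; see \eqref{eq:RR}. If $m(d)\geq2$ then some $f\in M_d$ has a simple zero. If $m(d)=1$ then a nonzero $f$ vanishes to order exactly $\nu_i(d)$ at the fixed point of $x_i$. So for primitive $d$ there is a nonzero $f\in M_d$ such that $d$ and the orders of the zeros of $f$ have greatest common divisor $1$.

Now let $\rho\in\Hom(\Gamma,G)$ be such that $H=\overline{\rho(\Gamma)}$ is reductive. Choose maximal tori $S\leq T$ of $H^\circ$ and $G$, with Weyl groups $W_H$ and $W$. Let $Y_H\subseteq Y$ be their cocharacter lattices tensored with $\CC$. By conjugacy of maximal tori in $C_G(S)$, every element of $N_H(S)$ acts on $Y_H$ as the restriction of an element of $W$. In particular $W_H$ is a subquotient of $W$. An integer $d$ divides a degree of a reflection group if and only if some element has eigenvalue $e^{2\pi i/d}$ \cite[Theorem~3.4]{Springer}. Hence each degree of $H^\circ$ divides a degree of $G$. The same holds for any inclusion of connected reductive groups.

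The group $\Gamma$ acts on the graded affine space $Y_H/W_H$ through $H/H^\circ=N_H(S)/N_{H^\circ}(S)$. Choosing basic invariants with $\Gamma$-stable span, we write $Y_H/W_H=\bigoplus_d V_d$, where $V_d$ is a $\Gamma$-module of weight $d$, defined over $\Q$. Set
\[ \B(H)=\bigoplus_d M_d(V_d),\qquad \B(G)=\bigoplus_j M_{d_j}. \]
The first space also depends on the map $\Gamma\to H/H^\circ$. The second has dimension $\delta/2$.

The natural map $Y_H/W_H\to Y/W$ is finite, graded and $\Gamma$-invariant, and sends only $0$ to $0$. Composition with it gives a graded polynomial map
\[ \pi\colon\B(H)\to\B(G) \]
with $\pi^{-1}(0)=\{0\}$. All weights are positive, so $\pi$ is finite. Thus $\dim\B(H)\leq\delta/2$, with equality if and only if $\pi$ is surjective. We say that $\rho$ is \emph{full} if $H$ is $G$-cr and equality holds.

\begin{thm}\label{thm:general}
{\rm (a)} $\dim X=\delta$.\smallskip\\
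{\rm (b)} Every irreducible component of $X$ of dimension $\delta$ contains the class of a full representation.\smallskip\\
{\rm (c)} There is a component of dimension $\delta$ on which, for each $i$, the order of the semisimple part of $\rho(x_i)$ is the prime-to-$p$ part of $a_i$.
\end{thm}

The proof occupies Sections~\ref{sec:tangent} and~\ref{sec:cent}. In the rest of this section we deduce the results of the introduction. By the next lemma, it is enough to show that a full representation has dense image.

\begin{lem}\label{lem:approx}
If some $\rho\in\Hom(\Gamma,G)$ has dense image then $\Gamma$ is $G$-saturated.
\end{lem}

\begin{proof}
A finitely generated linear group whose closure is connected and absolutely simple can be specialised to a global field without changing the geometric isomorphism type of the closure \cite[Theorem~4.1]{LL1}. So we may suppose that $\rho(\Gamma)$ is dense in $G'(F)$, where $F$ is a global field of characteristic $p$ and $G'$ is an $F$-form of $G$. Pass to a minimal quasi-model \cite[Theorem~3.6]{Pink1}. This replaces $F$ by a global subfield and $G'$ by an inseparably isogenous adjoint group, and does not change the groups $G(p^r)$. Let $\widetilde G'$ be the simply connected cover. By strong approximation \cite[Theorem~0.2]{Pink2}, for almost all places $v$ the reduction of $\rho(\Gamma)$ contains the image of $\widetilde G'(k_v)$, where $k_v$ is the residue field.

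Choose a finite extension $E/F$ over which $G'$ splits and every $\rho(x_i)$ lifts to $\widetilde G'$. If $v$ splits completely in the maximal separable subextension, then $E$ has a place above $v$ with residue field $k_v$. For almost all such $v$, the group $G'$ has split reduction and the $\rho(x_i)$ reduce into the image of $\widetilde G'(k_v)$. So $\Gamma$ maps onto $G(|k_v|)$. If $e$ is sufficiently divisible, Chebotarev's theorem for function fields provides such places with $|k_v|=p^{er}$ for every $r\geq1$.
\end{proof}

\begin{lem}\label{lem:degree}
Let $\rho$ be full and let $d$ be a primitive degree of $G$. Then $d$ divides a degree of some simple factor of $H^\circ$.
\end{lem}

\begin{proof}
Take $0\neq f\in M_d$ such that $d$ and the orders of the zeros of $f$ have no common factor. Let $s\in\B(G)$ have one coordinate equal to $f$ and the others zero, and write $s=\pi(\tilde s)$. On a disc where $f$ does not vanish, choose a branch of $f^{1/d}$ and rescale $\tilde s$ by $f^{-1/d}$ using the grading. The result takes values in a single nonzero fibre of $Y_H/W_H\to Y/W$, so it is a nonzero constant. Hence some coordinate $g$ of $\tilde s$, of weight $d'$ say, satisfies $g^d=cf^{d'}$ with $c\neq0$. This identity holds on all of $\HH$. Comparing orders of zeros gives $d\mid d'$. Since $d'\geq2$, it is a degree of a simple factor.
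\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Let $\rho$ be full, and suppose that $H\neq G$.

(a) By Lemma~\ref{lem:degree}, some simple factor $K$ of $H^\circ$ has a degree divisible by $h$. So $K$ has Coxeter number $h$. All degrees of a proper Levi subgroup of $G$ are less than $h$, so $K$ centralises no nontrivial torus. Therefore $H^\circ=K$.

The rank of $K$ is at most that of $G$, and $\dim K<\dim G$. If $G$ is classical, then a cover of $K$ also acts nontrivially on the natural module, whose dimension is $h$, $h+1$ or $h+2$. Among the simple groups with Coxeter number $h$, this leaves only
\[ B_{h/2}\text{ or }C_{h/2}\text{ in }A_{h-1}\text{ or }D_{h/2+1};\qquad G_2\text{ in }A_5,\ B_3,\ C_3\ (p=2)\text{ or }D_4;\qquad F_4\text{ in }E_6. \]
In each case every algebraic automorphism of $K$ is inner. So $\dim\B(H)$ is the sum of $m(d)$ over the degrees $d$ of $K$. These form a submultiset of the degrees of $G$, and $\rho$ is full, so $m$ vanishes on the remaining degrees. This gives one of (i)--(iv).

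(b) The number $m(d)$ does not decrease when an $a_i$ is increased or a new one is appended. The values quoted below can therefore be checked on a few minimal tuples.

\emph{Type $E_8$.} We have $m(20)\geq2$ unless $\Gamma=T(2,3,c)$, in which case $m(20)\geq1$ and $\nu_2(20)=1$. So $20$ is primitive. No other simple group of rank at most $8$ has a degree divisible by $20$, and this contradicts Lemma~\ref{lem:degree}.

\emph{Type $E_7$.} We have $m(18)\geq2$, and (a) applies, unless the tuple is $(2,3,c)$, $(2,4,5)$ or $(2,5,5)$. For these $m(14)\geq1$ and some $\nu_i(14)$ equals $1$. So $H^\circ$ has type $B_7$ or $C_7$. This is impossible, since $2^{11}$ divides $|W(B_7)|$ but not $|W(E_7)|$.

For $E_6$ and $F_4$ we have $m(12)\geq2$, and (a) applies, unless the tuple is $(2,4,5)$, $(2,5,5)$ or $(2,3,c)$ with $7\leq c\leq 11$. We consider these triples.

\emph{Type $E_6$.} The tuples excluded in the statement are those with $m(9)=0$. In the remaining cases $\nu_1(9)=1$, so $9$ is primitive. No other simple group of rank at most $6$ has a degree divisible by $9$.

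\emph{Type $F_4$.} For $(2,3,c)$ with $8\leq c\leq11$ the degree $8$ is primitive, so $H^\circ$ has type $B_4$ or $C_4$. Then $\dim\B(G)-\dim\B(H)=m(12)-m(4)=1$, a contradiction. Finally let $\Gamma=T(2,3,7)$. Here $\dim\B(G)=2$, and for $2\leq d\leq8$ the only nonzero value of $m$ is $m(6)=1$. Since $\Gamma$ is perfect and $W$ is soluble, $\Gamma$ acts trivially on $Y_H/W_H$. So $H^\circ$ has two simple factors with a degree $6$, and its type is $G_2G_2$. But $W(F_4)$ has no pair of reflections whose product has order $6$.
\end{proof}

For the negative statements we use Scott's inequality \cite{Scott}: if $V$ is a finite-dimensional $k\Gamma$-module with no invariants or coinvariants, then $\sum_i\dim V^{x_i}\leq(n-2)\dim V$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\nu_i(d)\leq a_i-1$, we have
\begin{equation}\label{eq:m}
m(d)=1+d\mu-\sum_i\nu_i(d)/a_i\geq(d-1)\mu-1.
\end{equation}
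If $(h-1)\mu>2$, then $m(h)\geq2$, and $m(d)\geq1$ whenever $d-1\geq(h-1)/2$. Taking $d=h-1$, $\ell$, $4$ and $9$ rules out cases (i)--(iv) of Theorem~\ref{thm:refined} respectively.

The groups $B_3(5^r)$ and $G_2(5^r)$ act absolutely irreducibly on a $7$-dimensional orthogonal space. An isometry $g$ with $g^5=1$ is unipotent and has at least two Jordan blocks. Blocks of even size occur in pairs, so the number of blocks is odd, hence at least $3$. Since $3+3+3>7$, these groups are not quotients of $T(5,5,5)$. Here $h=6$ and $\mu=2/5$, while $\delta=6$ for $B_3$ and $\delta=2$ for $G_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Types $E_7$ and $E_8$ are covered by Theorem~\ref{thm:refined}. Let the rank be at least $44$, and recall that $\mu\geq1/42$. In types $B$, $C$ and $D$ we have $h\geq86$, so Theorem~\ref{thm:main} applies. In type $A$ we have $h\geq45$, and we may assume that $\mu\leq1/22$, which forces $a=2$. By \eqref{eq:m}, $m(d)\geq1$ for $d\geq44$, so every odd $d\geq45$ is primitive. If $h$ is odd, apply Theorem~\ref{thm:refined}(a). If $h$ is even and $\rho$ is full with $H\neq G$, then Lemma~\ref{lem:degree} with $d=h-1$ gives a factor of $H^\circ$ of type $A_{h-2}$. By Clifford's theorem its cover acts on the natural module as a direct sum of irreducibles of dimensions $h-1$ and $1$. So $H$ lies in a Levi subgroup $\GL_{h-1}$, and $\dim\B(H)=\dim\B(G)-m(h)$, a contradiction.

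Now let $a\geq4$ and $c\geq6$, so that $\mu\geq1/3$. Direct calculation and \eqref{eq:m} give $m(2)=0$, $m(3)=1$, $m(5)\geq1$, and $m(d)\geq2$ for all other $d$. If $m(5)=1$ then $a=4$ and $\nu_1(5)=3$. So every $d\geq4$ is primitive, and Theorem~\ref{thm:refined}(a) deals with all types except $A_1$ and $A_2$. In type $A_1$ we have $\delta=0$, so $X$ is finite and there are only finitely many quotients $G(p^r)$.

Let $G=\PGL_3$, so that $\delta=2$. Suppose that $\rho$ is full and $H\neq G$. A factor $A_1$ of $H^\circ$ contributes $m(2)=0$ to $\dim\B(H)$. So $\dim M_1(V_1)=1$, and the Hodge decomposition gives
\[ 2=\dim H^1(\Gamma,V_1)=\sum_i\operatorname{codim}V_1^{x_i}-2\operatorname{codim}V_1^\Gamma. \]
As $\dim V_1\leq 2$ and $\Gamma$ acts through a subquotient of $S_3$, this forces $H^\circ=T$, with each $x_i$ acting as a $3$-cycle. Thus each $\rho(x_i)$ is conjugate to a cyclic permutation matrix. Taking $\rho$ in the component of Theorem~\ref{thm:general}(c), we get a contradiction unless the prime-to-$p$ parts of $a,b,c$ all divide $3$. It remains to treat that case.

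If $p=3$ then $a,b,c$ are powers of $3$. Every unipotent element of $G$ has order dividing $3$, so every representation factors through the soluble group $T(3,3,3)$. If $p\neq3$ and one of $a,b,c$ is divisible by a power $q\geq4$ of $p$, then replacing that entry by $q$ gives a quotient of $\Gamma$ for which $3$ is primitive, and Theorem~\ref{thm:refined}(a) applies.

This leaves $(6,6,6)$ with $p=2$. Let $\eta\in k^*$ have order $9$, and let $z\in\SL_3$ be regular with eigenvalues $\eta,\eta,\eta^{-2}$. Then $z^6$ is scalar. A non-scalar invertible matrix is a product of two matrices with any prescribed eigenvalues compatible with its determinant \cite{Sourour}. So $xyz=1$ for some $x,y$ whose eigenvalues are the three cube roots of unity. No eigenvalue of $z$ is a cube root of unity, so $\langle x,y\rangle$ has no $1$-dimensional composition factor and is irreducible. By \eqref{eq:lower}, this representation lies on a component of $X$ of dimension $2$. On that component the image of $z$ has a repeated eigenvalue, so is not conjugate to a cyclic permutation matrix. The full representation given by Theorem~\ref{thm:general}(b) therefore has dense image.
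\end{proof}

\begin{rem}\label{rem:D11}
No group $D_{11}(2^r)$ is a quotient of $T(2,3,8)$, although $T(2,3,8)$ is saturated in type $D_{11}$ for large $p$ \cite{LLM2}. Suppose otherwise, and let $V$ be the natural module, of dimension $22$. Every element of the simple group has a fixed space of even dimension, so $\dim V^x\geq12$ and $\dim V^z\geq4$. Scott's inequality gives $\dim V^y\leq6$. Also $\dim V^{z^2}\geq8$. Indeed, otherwise $\dim V^{z^2}\leq 6$ and $z$ has at most two Jordan blocks of size greater than $1$, so that $\dim V\leq18$. Let $U$ be the natural module for the quotient $\SL_2(2)$ of $T(2,3,8)$. The fixed spaces of $x,y,z$ on $V\otimes U$ have dimensions $22$, $22-\dim V^y$ and $\dim V^{z^2}$. Their sum is at least $46>44$, contrary to Scott's inequality.
\end{rem}

\section{Tangent spaces and differentials}\label{sec:tangent}

We now turn to Theorem~\ref{thm:general}. The lower bound for $\dim X$ comes from characteristic $0$.

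\begin{lem}\label{lem:lower}
There is an irreducible closed subset of $X$ of dimension at least $\delta$ on which, for each $i$, the order of the semisimple part of $\rho(x_i)$ is the prime-to-$p$ part of $a_i$.
\end{lem}

\begin{proof}
Identify $\overline{\Q}_p$ with $\CC$. Let $R$ be the ring of integers of a finite extension of $\Q_p$, which we enlarge as needed. We first construct a Zariski dense homomorphism $\Gamma\to\PGL_2(R)$ under which $x_i$ has order $a_i$. For this purpose reorder the $a_i$ so that $a_1$ is largest.

Put $t_i=2\cos(\pi/a_i)$, $s_1=t_1$ and $s_{n-1}=-t_n$. Choose $s_2,\dots,s_{n-2}\in R$ algebraically independent over $\Q$ and not congruent to $\pm2$ modulo the maximal ideal. We construct $A_i\in\SL_2(R)$ of trace $t_i$, for $i<n$, such that $P_i=A_1\cdots A_i$ has trace $s_i$. Let $A_1$ be a companion matrix. For $2\leq i<n$ the matrix $P_{i-1}$ has non-scalar reduction, so it is a companion matrix in some basis of $R^2$. In that basis let $A_i$ be the second factor in
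\[ \begin{pmatrix}s_{i-1}&-1\\1&0\end{pmatrix}\begin{pmatrix}0&u\\-u^{-1}&t_i\end{pmatrix}=\begin{pmatrix}u^{-1}&*\\0&u\end{pmatrix},\qquad u+u^{-1}=s_i. \]
With $A_n=P_{n-1}^{-1}$ we obtain a homomorphism with the required orders. For $n=3$ it is conjugate to the Fuchsian representation, so it is dense. For $n=4$ consider the pair $(A,B)=(A_1,A_2)$, and for $n\geq5$ the pair $(A,B)=(P_2,A_3)$. The commutator has transcendental trace, so the pair generates an infinite irreducible group. At least two of $A,B,AB$ have nonzero trace, so this group normalises no maximal torus. Hence it is dense.

Let $\mathcal G$ be the split adjoint group over $R$ of the same type as $G$. Composing with the principal homomorphism gives $\rho_0\colon\Gamma\to\mathcal G(\overline{\Q}_p)$. Its image lies in no proper parabolic subgroup, and the class of $\rho_0(x_i)$ has dimension $j_{a_i}$. The image is bounded, so after enlarging $R$ we may conjugate it into $\mathcal G(R)$ \cite[Proposition~8]{Serre}.

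By \cite[Theorem~3]{Seshadri}, the quotient $\mathcal X=\Hom(\Gamma,\mathcal G)/\!\!/\mathcal G$ is of finite type over $R$, and its geometric points are the closed orbits in the geometric fibres. In particular $X\to\mathcal X_k$ is bijective. By \eqref{eq:lower}, the generic fibre of $\mathcal X$ has a component of dimension at least $\delta$ through $[\rho_0]$. Its closure is irreducible and meets the special fibre, because $\rho_0$ is an $R$-point. So the special fibre of the closure has dimension at least $\delta$.

The characteristic polynomial of $\Ad\rho(x_i)$ is constant on this closure. At $\rho_0$ its roots are $a_i$-th roots of unity, one of which is primitive. Reducing them modulo the maximal ideal gives the assertion about orders.
\end{proof}

For the upper bound we need a version of \eqref{eq:lawther} for arbitrary automorphisms. Let $\theta$ be an automorphism of a semisimple group $L$ with $\theta^a=1$. Choose basic invariants of the Weyl group of $L$, of degrees $d_j$, on which $\theta$ acts with eigenvalues $\varepsilon_j$. Let $b_j$ be the least integer such that $b_j\geq d_j$ and $e^{2\pi ib_j/a}=\varepsilon_j$, and put
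\[ D(\theta,a)=\sum_j(2b_j/a-1). \]
In each degree the eigenvalues are closed under inversion, so conventions about duals and orientations do not matter.

\begin{lem}\label{lem:local}
In every characteristic, $\dim C_L(\theta)\geq D(\theta,a)$.
\end{lem}

This is proved in Section~\ref{sec:cent}.

\begin{lem}\label{lem:upper}
Suppose that $H=\overline{\rho(\Gamma)}$ is reductive. Form $\C_0$ from the $H^\circ$-classes $C_i$ of the elements $c_i=\rho(x_i)$, and let $Z$ be an irreducible component of $\C_0$ containing $\rho$. Then the image of $Z$ in $X$ has dimension at most $2\dim\B(H)$.
\end{lem}

\begin{proof}
Let $L=[H^\circ,H^\circ]$, $H_1=H/Z(H^\circ)^\circ$ and $H_2=H/L$. The map $H\to H_1\times H_2$ has finite kernel. So $\dim Z$ is at most the sum of the local dimensions, at the images of $\rho$, of the corresponding varieties for $H_1$ and $H_2$.

The group $H_2^\circ$ is a torus with complexified cocharacter lattice $V_1$. The homomorphisms $\Gamma\to H_2$ which agree with $\rho$ modulo $H_2^\circ$ are parametrised by $Z^1(\Gamma,H_2^\circ)$. This is the kernel of a homomorphism of tori, so its dimension can be computed on cocharacters. It equals
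\[ \dim Z^1(\Gamma,V_1)=\dim H^1(\Gamma,V_1)+\dim V_1-\dim V_1^\Gamma. \]

For $H_1$ we adapt \cite[\S3]{LM}. The group $\Gamma$ acts on the simply connected cover $\widetilde L$ of $H_1^\circ$. Define $\phi\colon\widetilde L^n\to\widetilde L$ by $\phi(g_1,\dots,g_n)=\prod_i g_ix_ig_i^{-1}$, computed in $\widetilde L\rtimes\Gamma$. Put $\mathfrak l=\Lie(\widetilde L)$ and $y_i=(x_1\cdots x_{i-1})x_i(x_1\cdots x_{i-1})^{-1}$. The image of $d\phi$ at the identity is $\sum_i(1-y_i)\mathfrak l$. The $y_i$ generate $\Gamma$, so the cokernel is the space of $\Gamma$-coinvariants of $\mathfrak l$. By density this is a quotient of the space of $\widetilde L$-coinvariants. That space is zero: the root vectors vanish in it, hence so do the coroots, and together they span $\mathfrak l$ because $\widetilde L$ is simply connected. So $\phi^{-1}(1)$ has codimension $\dim L$ at the identity.

The orbit map from $\widetilde L^n$ onto the product of the classes in $H_1$ is open with equidimensional fibres. The preimage of the locus with product $1$ agrees with $\phi^{-1}(1)$ near the identity, as $\widetilde L\to H_1^\circ$ has finite kernel. Hence the local dimension for $H_1$ is $(n-1)\dim L-\sum_i\dim C_L(c_i)$.

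The $H^\circ$-orbit of $\rho$ has dimension $\dim L+\dim V_1-\dim V_1^\Gamma$. A general orbit in $Z$ is at least as large, and each orbit maps to a point of $X$. So the image of $Z$ has dimension at most
\begin{equation}\label{eq:upper}
\dim H^1(\Gamma,V_1)+(n-2)\dim L-\sum_i\dim C_L(c_i).
\end{equation}

We compare this with $\B(H)$. Choose a torsion-free normal subgroup of finite index in $\Gamma$ acting trivially on all the $V_d$, and let $\Sigma$ be the corresponding compact Riemann surface. Since $V_1$ is real, the Hodge decomposition on $\Sigma$ gives $\dim H^1(\Gamma,V_1)=2\dim M_1(V_1)$.

Let $d\geq2$, and let $b_{ij}$ be the integers $b_j$ attached to the action of $c_i$ on $L$, with $a=a_i$. At the fixed point of $x_i$, the $j$-th eigencomponent of a local equivariant $d$-differential has least possible order $b_{ij}-d$. So $M_d(V_d)$ is the space of sections of a vector bundle on $\mathbb P^1$ of rank $\dim V_d$ and degree
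\[ \sum_{j:\,d_j=d}\Bigl(d\mu-\sum_i\frac{b_{ij}-d}{a_i}\Bigr), \]
where the $d_j$ are now the degrees of $L$. The first cohomology of this bundle vanishes, because $H^1(\Sigma,K_\Sigma^d)=0$. By the Riemann--Roch theorem,
\begin{equation}\label{eq:RR}
\dim M_d(V_d)=\sum_{j:\,d_j=d}\Bigl(1+(n-2)d-\sum_i\frac{b_{ij}}{a_i}\Bigr).
\end{equation}
The same calculation for the trivial module gives $\dim M_d=m(d)$. Summing \eqref{eq:RR} and using $\dim L=\sum(2d_j-1)$, we find
\[ 2\sum_{d\geq2}\dim M_d(V_d)=(n-2)\dim L-\sum_iD(c_i,a_i). \]
By Lemma~\ref{lem:local}, \eqref{eq:upper} is at most $2\dim\B(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
There are only countably many conjugacy classes of $G$-cr subgroups \cite[Proposition~6.5]{Martin}. Each such subgroup has finitely many classes of elements of a given order, by the Jordan decomposition and the finiteness of the number of unipotent classes in a reductive group \cite[I.4.1]{Spaltenstein}. So $X$ is the union of the images of countably many varieties $Z$ as in Lemma~\ref{lem:upper}, with $H$ a $G$-cr subgroup. Since $k$ is uncountable, each irreducible component $X_0$ of $X$ is the closure of one of these images. For the corresponding $\rho$ and $H$ we have $[\rho]\in X_0$ and
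\[ \dim X_0\leq2\dim\B(H)\leq2\dim\B(G)=\delta. \]
If $\dim X_0=\delta$ then $\rho$ is full, which proves (b). Parts (a) and (c) follow from Lemma~\ref{lem:lower}.
\end{proof}

\section{Centralisers of automorphisms}\label{sec:cent}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We may assume that $L$ is adjoint and that $\theta$ permutes its $t$ simple factors cyclically. Then $t\mid a$, and $C_L(\theta)$ is isomorphic to the centraliser of $\theta^t$ in one factor. Put $a'=a/t$. Each integer $b$ attached to $(\theta^t,a')$ on that factor gives rise to the integers $b,b+a',\dots,b+(t-1)a'$ for $(\theta,a)$. Together these contribute $2b/a'-1$ to $D(\theta,a)$. So we may assume that $L$ is simple. If $\theta$ is inner, the lemma is \eqref{eq:lawther}. We suppose from now on that $\theta$ is outer.

\emph{Type $E_6$, and triality in type $D_4$.} We use two known facts. First, Lawther's bound $\dim C_L(\theta)\geq|\Phi|/a$, where $\Phi$ is the root system of $L$, holds in cosets of graph automorphisms as well \cite{Lawther} (see also \cite[\S4]{LS}). Second, $\dim C_L(\theta)=r_0+2\beta$, where $r_0$ is the number of orbits of $\theta$ on the Dynkin diagram and $\beta$ is the dimension of the variety of $\theta$-stable Borel subgroups \cite[II.10.15]{Spaltenstein}.

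For $E_6$ we have $\varepsilon_j=-1$ in degrees $5,9$ and $\varepsilon_j=1$ in degrees $2,6,8,12$. So
\[ \begin{array}{c|ccccccc} a&2&4&6&8&10&12,14,16&\geq18\\ \hline D(\theta,a)&36&18&12&10&8&6&4\end{array} \]
and in each case $D(\theta,a)$ is the least even integer which is at least $\max(4,72/a)$. For triality the eigenvalues are $1$ in degrees $2,6$ and the two primitive cube roots of unity in degree $4$. So $D(\theta,a)$ is $8,4,4$ for $a=3,6,9$, and is $2$ for $a\geq12$. This is the least even integer which is at least $\max(2,24/a)$. The lemma follows in both cases.

In the remaining cases $a=2s$ is even, and we use the standard centraliser dimensions in classical groups \cite[I.2]{Spaltenstein}. For an eigenvalue $\xi$ of a matrix $g$, let $\lambda_i$ be the number of Jordan blocks for $\xi$ of size at least $i$. We call the $\lambda_i$ \emph{columns}. If $g^N$ is scalar and $q$ is the $p$-part of $N$, then there are $N/q$ possible eigenvalues with $q$ columns each. So there are $N$ columns in all, some of which may be zero. Put
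\[ \omega^\pm(\lambda)=\tfrac12\sum_i\bigl(\lambda_i^2\pm(-1)^i\lambda_i\bigr). \]
Call $\lambda$ \emph{orthogonal} if $\lambda_{2i}\equiv\lambda_{2i+1}$ modulo $2$ for all $i\geq 1$, and \emph{symplectic} if $\lambda_{2i-1}\equiv\lambda_{2i}$ for all $i\geq1$. These congruences group the columns into pairs $x\geq y$. Such a pair contributes to $\omega^+$ or $\omega^-$ respectively the amount
\begin{equation}\label{eq:pair}
\tfrac12(x^2+x+y^2-y)\geq z^2=\dim\GL_z,\qquad z=(x+y)/2.
\end{equation}
In both cases below, a pair of eigenvalues $\xi\neq\xi^{-1}$ has equal columns and contributes $\sum\lambda_i^2$ to $\dim C_L(\theta)$.

\emph{Type $D_\ell$.} We may suppose that $\theta$ is induced by $g\in\OO_{2\ell}\setminus\SO_{2\ell}$. Then $g$ has eigenvalue $1$, so $g^a=1$. For odd $p$, each of the eigenvalues $\pm1$ has orthogonal $\lambda$ with $\lambda_1$ odd, and contributes $\omega^+(\lambda)$. For $p=2$, the eigenvalue $1$ has symplectic $\lambda$ with $\lambda_1,\lambda_2$ odd, and contributes at least $\omega^-(\lambda)-\lambda_1$. In either case two odd columns $u,v$ contribute $\binom u2+\binom v2$, and the others are paired. By \eqref{eq:pair},
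\[ \dim C_L(\theta)\geq E:=\dim(\OO_u\times\OO_v\times\GL_{z_1}\times\dots\times\GL_{z_{s-1}}),\qquad u+v+2\sum z_i=2\ell. \]
Replacing $v$ by $v\pm1$ gives the dimension of the centraliser of an element of $\SO_{2\ell\pm1}(\CC)$ of order dividing $a$. Let $\kappa=\lceil2\ell/a\rceil$, and let $D'$ be the right-hand side of \eqref{eq:lawther} for $B_{\ell-1}$. Applying \eqref{eq:lawther} to these two elements gives
\[ E+v\geq D'+2\kappa-1,\qquad E-(v-1)\geq D'. \]
So $E-D'$ is at least $\max(2\kappa-1-v,\,v-1)$, which is even and at least $\kappa-1$. Now $\theta$ negates the Pfaffian, of degree $\ell$, and fixes the other basic invariants. So $D(\theta,a)-D'$ is the least even integer which is at least $\kappa-1$, and $E\geq D(\theta,a)$.

\emph{Type $A_{N-1}$.} Here $\theta$ acts by $(-1)^d$ in degree $d$. So $D(\theta,a)=\tau_1+\dots+\tau_N$, where $\tau_d+1$ is the least integer congruent to $d$ modulo $2$ which is at least $d/s$; note that $\tau_1=0$. The centraliser has the same dimension as the isometry group of a nondegenerate bilinear form, with Gram matrix $A$ say. The element $g=A(A^{\mathsf T})^{-1}$ induces $\theta^2$, so $g^s$ is scalar. In every characteristic the eigenvalue $1$ of $g$ has orthogonal $\lambda$ and contributes at least $\omega^+(\lambda)$. For odd $p$ the eigenvalue $-1$ has symplectic $\lambda$ and contributes $\omega^-(\lambda)$.

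At most two of the $s$ columns are unpaired. One is the first column $u$ for the eigenvalue $1$. The other is the last column $v$ for the eigenvalue $-1$ if $p$ is odd, or for the eigenvalue $1$ if $p=2$ and $s$ is even. The column $v$ is even. By \eqref{eq:pair}, it suffices to prove that
\[ \dim\Bigl(\OO_u\times\Sp_v\times\prod\GL_{z_i}\Bigr)\geq\tau_1+\dots+\tau_N \]
whenever the list $u,v,z_1,z_1,z_2,z_2,\dots$ has sum $N$ and at most $s$ nonzero terms.

We use induction on $N$, the case $N=0$ being trivial. Some term is at least $\kappa=\lceil N/s\rceil$. For $N\geq 2$ the numbers $\tau_N$ and $\tau_{N-1}$ are at most $\kappa$ and have opposite parity, so their sum is at most $2\kappa-1$. If $z_i\geq\kappa$, $v\geq\kappa$ or $u\geq\kappa+1$, we lower that parameter by $1$, $2$ or $2$ respectively. This lowers $N$ by $2$ and the dimension by at least $2\kappa-1$. Otherwise $u=\kappa$. Then $N\equiv\kappa$ modulo $2$, so $\tau_N=\kappa-1$. Lowering $u$ by $1$ lowers $N$ by $1$ and the dimension by $\kappa-1$. This completes the induction.
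\end{proof}

\end{document}
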